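\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\baselineskip=14.5pt
\title[Polar degrees of secant varieties]{Lehn's formula and the polar degrees of secant varieties in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a sufficiently positive bundle of rank $r$ on a smooth projective surface. The degrees of the secant varieties of the scroll $\mathbb P(V)$ are Segre integrals over Hilbert schemes of points. They are given by Lehn's formula for $r=1$, and by the G\"ottsche--Mellit formula in general. We determine all polar degrees of these secant varieties, on every surface and in every rank. The answer is a product of five explicit series built from a theta function, and the Segre series is a degenerate limit of it. The main geometric step is the calculation of the characteristic cycle of the function which assigns to a section of $V$ the Euler number of the Hilbert scheme of its zero locus.
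\end{abstract}
\maketitle

\noindent{\bf Secant varieties.} A smooth complex projective surface $S$, with canonical class $K$ and embedded by a line bundle $L$, has three classical characters: the degree $L^2$, the rank $3L^2+L\cdot K$, and the class $3L^2+2L\cdot K+c_2(S)$. These are its polar degrees. We compute the corresponding numbers for the secant varieties of $S$ and of scrolls over $S$.

Let $V\to S$ be a bundle of rank $r\geq1$, and put $H=H^0(V)$ and $h=\dim H$. We say that $V$ {\it separates $m$ points} if $H\to H^0(V|_Z)$ is onto for all subschemes $Z$ of length at most $m$. Suppose $V$ separates $2n$ points. Then
$$\Sigma_n=\bigcup_{Z\in S^{[n]}}H^0(V|_Z)^\vee\ \subset\ H^\vee$$
is the cone over the variety swept out by the $n$-secant $(n-1)$-planes of $\mathbb P(V)$. A general point of $\Sigma_n$ determines $Z$, so
$$\dim\Sigma_n=(r+2)n\,,\qquad \deg\Sigma_n=\int_{S^{[n]}}s_{2n}(V^{[n]})\,.$$

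For $r=1$, the generating series of these degrees was predicted by Lehn \cite{L}. The prediction was proved in the papers \cite{MOP1,V,MOP2} of Marian--Oprea--Pandharipande and Voisin, with the last step found also by Szenes and Vergne. In higher rank, the series was found for $K$-trivial surfaces in \cite{MOP3}, and for $K^2=0$ by G\"ottsche and Mellit \cite{GM}. Their conjecture for the remaining factor was recently proved by Li, Liu and Shi \cite{LLS}.

The degree is the first of the polar degrees $\mu_0,\mu_1,\ldots$ of $\Sigma_n$. Let $C_n\subset H\times H^\vee$ be the conormal variety of $\Sigma_n$, and let a torus scale $H$ and $H^\vee$ with weights $\omega$ and $t$. The polar degrees are the coefficients of the equivariant class
$$[C_n]=t^h\sum_j\mu_j(\Sigma_n)\,(\omega/t)^{(r+2)n-j}\,.$$
The last nonzero one is the degree of the dual variety, and their sum is the generic Euclidean distance degree \cite{DHOST}. We collect them in the polynomials
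$$P_n(x)=\sum_j(-1)^j\mu_j(\Sigma_n)\,x^{(r+2)n-j}\,,\qquad P_0=1\,.$$

We compare these with the tautological integrals
$$\sZ(S,V)=\sum_{n\geq0}q^n\int_{S^{[n]}}c(TS^{[n]})\,\Phi(V^{[n]})\,,$$
where $\Phi$ is the multiplicative class attached to
$$\Phi(z)=\frac{\omega+z}{1+\omega+z}=\frac{x+(1-x)z}{1+(1-x)z}\,,\qquad x=\frac{\omega}{1+\omega}\,.$$
The coefficient of $q^n$ in $\sZ$ has the shape
\begin{equation}\label{shape}
\sZ_n=x^{(r+2)n}\int_{S^{[n]}}s_{2n}(V^{[n]})+\cdots+x^{(r-2)n}\int_{S^{[n]}}c_{2n}(V^{[n]})\qquad(n\geq1)\,,
\end{equation}
where the dots stand for the intermediate powers of $x$.

\begin{theorem}\label{polar}
Suppose that $V$ separates $m$ points, where $m=6n+2$ if $r\leq5$ and $m=2n$ if $r\geq6$. Then, modulo $q^{n+1}$,
$$\sZ(S,V)=\begin{cases}
\displaystyle(1-q)^{c_1(V)\cdot(c_1(V)+K)}\sum_{c=0}^nP_c(x)\,\frac{q^c}{(1-q)^{2c}}&\text{if }r=1\,,\\[8pt]
\displaystyle(1+q)^{c_2(V)}\sum_{c=0}^nP_c(x)\,\frac{q^c}{(1+q)^{2c}}&\text{if }r=2\,,\\[8pt]
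\displaystyle\sum_{c=0}^nP_c(x)\,q^c&\text{if }r\geq3\,.
\end{cases}$$
\end{theorem}

In each case, $\sZ$ determines $P_1,\ldots,P_n$. We do not claim that the bound $6n+2$ is sharp.

\vspace{10pt}
\noindent{\bf The five series.} The evaluation of $\sZ$ requires no positivity. Put $v=Q/u$ and
$$\theta(u)=(1-u)\prod_{j\geq1}\frac{(1-Q^ju)(1-Q^j/u)}{(1-Q^j)^2}\,,\qquad
\zeta(u)=-\frac{u\,\theta'(u)}{\theta(u)}=\sum_{j\geq1}\frac{u^j-v^j}{1-Q^j}\,.$$
We change variables from $(x,q)$ to $(p,Q)$ by
\begin{equation}\label{change}
Q=q\,p^r\,,\qquad \omega=-\sD\log\theta(p)\,,\qquad\text{where}\quad\sD=p\,\partial_p+r\,Q\,\partial_Q\,.
\end{equation}
Since $x=p+O(Q)$, this identifies $\mathbb Q(x)[[q]]$ with $\kk[[Q]]$, where $\kk=\mathbb Q(p)$.

Consider the ring $R=\kk[[u,v]]$, with $Q=uv$, and its subring $R_0=\kk[[\zeta(u),Q]]$. We expand elements $g\in R$ as $\sum_{j\in\mathbb Z}g_ju^j$ with $g_j\in\kk[[Q]]$. Since $\zeta=u-v+\cdots$, both $\{1,u\}$ and $\{1,v\}$ are bases of $R$ over $R_0$. The series
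$$\Gamma(u)=\big(\zeta(u)-\zeta(1/p)\big)\,\frac{\theta(p)\,\theta(u)}{\theta(pu)}\in R$$
has constant term $1$. Hence there are unique $f,\beta\in R_0$ such that
\begin{equation}\label{fbeta}
\Gamma^r\in e^f+uR_0\,,\qquad \Psi:=\sum_{j\neq0}\frac{Q^j}{1-Q^j}\,f_j\,u^j\ \in\ R_0+\beta v\,.
\end{equation}
Finally, set
$$B=\sum_{j\geq1}j\,\frac{1+Q^j}{1-Q^j}\,f_jf_{-j}\,,\qquad \vd(V)=\chi(\cO_S)-\chi(V^\vee\otimes V)\,.$$

\begin{theorem}\label{closed}
For every smooth projective surface $S$ and every $K$-theory class $V$ of rank $r\geq1$,
\begin{equation}\label{product}
\sZ(S,V)=A_0^{\chi(V)}\cdot A_1^{\vd(V)/2}\cdot A_2^{\chi(\cO_S)/2}\cdot A_3^{c_1(V)\cdot K}\cdot A_4^{K^2}\,,
\end{equation}
where, in the variables \eqref{change},
$$A_0=\frac xp\,,\qquad A_1=\theta(p)^2\,\zeta'(p)\,,\qquad A_2=\frac{p}{\theta(p)^2\,\sD\omega}\prod_{j\geq1}(1-Q^j)^{-24}\,,$$
$$A_3=\exp(f_0/r)\,,\qquad A_4=\exp\Big(-f_0-Q\beta_1-\frac B2\Big)\prod_{j\geq1}(1-Q^j)\,.$$
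\end{theorem}

By \eqref{shape}, the Segre and Chern series of \cite{MOP2,MOP3,GM,LLS} are the two extreme coefficients of \eqref{product}. We recover Lehn's formula explicitly at the end of the paper.

In rank $1$, the dual of $\Sigma_n$ is a Severi variety, and $\sZ$ is the integral used by Kool, Shende and Thomas \cite{KST} to count nodal curves. Its factors $A_0,A_2$ in that rank are due to G\"ottsche and Shende \cite{GS}. Our proof of Theorem \ref{polar} for $r=1$ rests on ideas from \cite{KST,Sh,MS}. For $r\geq2$ we use a different argument, which bounds conormal spaces by tangent cones to the fibers of the Hilbert--Chow map. In the proof of Theorem \ref{closed}, we follow \cite{LLS} in combining a functional equation for point insertions with the Grassmannians of \cite{NY}. The tangent class, absent in \cite{LLS}, leads to an elliptic curve, as in the limit shapes of Nekrasov and Okounkov \cite{NO}. The calculation of $A_2$ adapts an argument of Kawai and Yoshioka \cite{KY}.

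\vspace{10pt}
\noindent{\bf Conormal varieties.} A constructible function on $H$ has a characteristic cycle in $T^*H=H\times H^\vee$. The map $\CC$ is linear and injective, and sends the local Euler obstruction $\Eu_D$ of a subvariety $D$ to $(-1)^{\dim D}[T^*_DH]$. We use its compatibility with proper pushforward \cite{Sa}, \cite[Chapter IX]{KS} in the following form. Let $\rho:X\to H$ be proper, with $X$ smooth, and let $e$ denote the Euler number. Consider the localized top Chern class of the section $\xi\circ d\rho$ of $T^*X$ over $X\times H^\vee$. Its pushforward to $H\times H^\vee$, multiplied by $(-1)^{\dim X}$, is the characteristic cycle of $s\mapsto e(\rho^{-1}(s))$.

\vskip.1in
\noindent{\it Proof of Theorem \ref{polar}.} The hypothesis for $n$ implies the hypothesis for smaller values, so it suffices to compare the coefficients of $q^n$, with $n\geq1$. Take
$$X=\{(Z,s)\in S^{[n]}\times H:\ s|_Z=0\}\,,\qquad F_n(s)=e(\rho^{-1}(s))\,.$$
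The variety $X$ is a vector bundle over $S^{[n]}$. A tangent vector $\delta\in\Hom(I_Z,\cO_Z)$ sends $s\in H^0(I_Z\otimes V)$ to $\delta(s)\in H^0(V|_Z)$. A covector $\xi$ kills the image of $d\rho$ at $(Z,s)$ exactly when
\begin{equation}\label{critical}
\xi\in H^0(V|_Z)^\vee\qquad\text{and}\qquad\xi(\delta(s))=0\ \text{ for all }\delta\,.
\end{equation}
Thus $\CC(F_n)$ is supported on the closed set $\Lambda_n$ of pairs $(s,\xi)$ for which such a $Z$ exists. If $\tau_j$ and $v_i$ are the Chern roots of $TS^{[n]}$ and $V^{[n]}$, its equivariant class is
$$(-1)^{h-rn}\,t^h\int_{S^{[n]}}\prod_j(t+\omega-\tau_j)\prod_i\frac{\omega+v_i}{t-v_i}\,.$$
Setting $t=-1-\omega$, so that $\omega/t=-x$, we obtain
\begin{equation}\label{classes}
[\CC(F_n)]=(-t)^h\,\sZ_n\,,\qquad[C_c]=(-1)^{rc}\,t^h\,P_c(x)\,.
\end{equation}

For $c\leq n$, let $D_c\subset H$ be the closure of the set of sections vanishing on $c$ disjoint subschemes of the following type: first order neighborhoods of points if $r=1$, tangent vectors if $r=2$, and reduced points if $r\geq3$. Such subschemes impose independent conditions. Hence $D_c$ is irreducible, and
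\begin{equation}\label{codim}
\codim D_c\geq c\quad(r\leq2)\,,\qquad\codim D_c\geq(r-2)c\quad(r\geq3)\,.
\end{equation}

\begin{lemma}\label{components}
Let $D\subset H$ be an irreducible closed cone with $T^*_DH\subset\Lambda_n$. Then $D=D_c$ for some $c\leq n$, with equality in \eqref{codim}, and the conormal space at a general $s\in D$ lies in $\Sigma_c$. The zero scheme of $s$ is a $c$-nodal curve if $r=1$. It consists of $c$ double points and otherwise simple points if $r=2$, and of $c=n$ simple points if $r\geq3$.
\end{lemma}

Granting the Lemma, we complete the proof. Differentiating the parametrization of $\Sigma_c$ gives $C_c\subset\Lambda_c$. By reflexivity and the Lemma, $C_c=T^*_{D_{c'}}H$ for some $c'\leq c$, and $\Sigma_c\subset\Sigma_{c'}$. Therefore $c'=c$. In particular, the conclusions of the Lemma hold for every $D_c$. By \eqref{classes},
\begin{equation}\label{euclass}
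[\CC(\Eu_{D_c})]=(-t)^h\,P_c(x)\cdot\begin{cases}(-1)^c&\text{if }r=2\,,\\1&\text{otherwise}\,.\end{cases}
\end{equation}

The Lemma also shows that $F_n$ is a combination of the $\Eu_{D_j}$ with $j\leq n$. For $r\geq3$, only $D_n$ occurs, and evaluation at its general point gives
$$F_n=\Eu_{D_n}\,.$$
For $r\leq2$, let $s\in D_c$ be general. Its $c$ nodes or double points can be smoothed independently. Near $s$, the variety $D_j$ is then the union of the $j$-fold intersections of $c$ smooth transverse hypersurfaces, so $\Eu_{D_j}(s)=\binom cj$. The Euler numbers of the Hilbert schemes of the zero locus of $s$ have generating series
$$(1-q)^{c_1(V)\cdot(c_1(V)+K)}\Big(1+\frac q{(1-q)^2}\Big)^c\quad\text{and}\quad(1+q)^{c_2(V)}\Big(1-\frac q{(1+q)^2}\Big)^c$$
for $r=1$ and $r=2$ respectively. Indeed, a node contributes $1+q+2q^2+3q^3+\cdots$, and a double point contributes $1+q+q^2$. The matrix $\binom cj$ is invertible, so the binomial theorem gives the coefficient of each $\Eu_{D_j}$ in $F_n$. The Theorem follows from \eqref{classes} and \eqref{euclass}. \qed

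\vskip.1in
\noindent{\it Proof of Lemma \ref{components}.} We use Brian\c con's theorem \cite{B}: the subschemes of length $k$ supported at a given point form an irreducible family of dimension $k-1$, whose general member is curvilinear.

Let $N$ be the conormal space at a general $s\in D$. For every $\xi\in N$, there is a subscheme $Z$ of the zero locus of $s$ satisfying \eqref{critical}. Since $\dim N\leq(r+2)n<h$, we have $s\neq0$. The possible $Z$ then move in dimension at most $n$, and so
\begin{equation}\label{bound}
\codim D=\dim N\leq(r+1)n\,.
\end{equation}

\vskip.05in
\noindent{\it Rank one.} Put $c=\codim D\leq2n$. As $V$ separates $c+1$ points, every curve in a general $c$-dimensional linear subsystem is reduced, and is either $c$-nodal or has total $\delta$-invariant less than $c$ \cite[Proposition 2.1]{KST}. This applies to the curve $C$ cut out by $s$.

We claim that $N$ kills the conductor of $C$. Work locally and put $J=I_Z/(s)$. The sequence $0\to\cO_Z\to I_Z/sI_Z\to J\to0$ embeds the cokernel of $\delta\mapsto\delta(s)$ in $\Ext^1_{\cO_C}(J,\cO_Z)$. Choose $g\in J$ generating $J$ on the normalization. Multiplication on $J$ by an element $\gamma$ of the conductor factors as $J\xrightarrow{\gamma/g}\cO_C\xrightarrow{g}J$, and therefore kills this $\Ext$ group. The claim follows from \eqref{critical}.

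The colength of the conductor is the $\delta$-invariant, which is thus at least $\dim N=c$. So $C$ is $c$-nodal, and $N$ is the span of the nodes. For general $\xi\in N$, the subscheme $Z$ must contain all the nodes. Hence $c\leq n$, and $D=D_c$ by \eqref{codim}.

\vskip.05in
\noindent{\it Higher rank.} Let $T$ be the zero scheme of $s$, with its isolated reduced points removed if $r=2$. At a removed point $ds$ is invertible, so \eqref{critical} forces $\xi$ to have no component there. We may therefore assume $Z\subset T$, allowing $Z$ to have length less than $n$ when $r=2$.

First, $T$ is finite of length $d<m$. Otherwise, $T$ contains a subscheme of length $m$. For $r\geq3$, this gives $\codim D\geq(r-2)m>(r+1)n$. For $r=2$, since $m$ is even, the subscheme can be chosen without reduced points. Such subschemes move in dimension at most $3m/2$, so $\codim D\geq m/2>3n$. Both inequalities contradict \eqref{bound}. In particular, $H^0(V|_T)^\vee$ embeds in $H^\vee$.

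Let $\ell$ be the number of points in the support of $T$. On a dense open subset of $D$, the rule $s\mapsto T$ is a morphism to a Hilbert--Chow stratum of $S^{[d]}$, of dimension $d+\ell$. Let
$$\Pi\subset\Hom(I_T,\cO_T)=\Ext^1(\cO_T,\cO_T)$$
be the image of its differential. The components of $s$ generate $I_T$, so $\delta\mapsto\delta(s)$ embeds $\Hom(I_T,\cO_T)$ in $H^0(V|_T)$. Tangent vectors to $D$ restrict on $T$ to elements of $\Pi$. Consequently,
\begin{equation}\label{inN}
\text{every }\xi\in H^0(V|_T)^\vee\text{ which vanishes on }\Pi\text{ belongs to }N\,.
\end{equation}

Trivialize $K$ near $T$. By Serre duality, the restriction of such a $\xi$ to $\Ext^1(\cO_T,\cO_T)$ corresponds to a tangent vector $\xi^\sharp$ to $S^{[d]}$ at $T$. These vectors fill a linear space of dimension $2d-\dim\Pi$.

We claim that {\it $\xi^\sharp$ is tangent to a curve in the Hilbert--Chow fiber through $T$.} Take $Z$ as in \eqref{critical} and consider the extension
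\begin{equation}\label{extension}
0\to J\to\cO_T\to\cO_Z\to0\,.
\end{equation}
By \eqref{critical}, $\xi$ induces a functional on $\Hom(I_T,\cO_Z)=\Ext^1(\cO_T,\cO_Z)$ which kills the image of $\Ext^1(\cO_Z,\cO_Z)$. Dually, this is an element of $\Ext^1(\cO_Z,\cO_T)$ which maps to $\xi^\sharp$ in $\Ext^1(\cO_T,\cO_T)$ and to zero in $\Ext^1(\cO_Z,\cO_Z)$. Hence $\xi^\sharp$ is the image of a class in $\Ext^1(\cO_Z,J)$. Move the class of \eqref{extension} along a line in this direction. We obtain a flat family of sheaves with constant cycle and Kodaira--Spencer class $\pm\xi^\sharp$. The members near $\cO_T$ are cyclic, hence structure sheaves. This proves the claim.

The fiber has dimension $d-\ell$, and so does its tangent cone at $T$. Therefore $\dim\Pi\geq d+\ell$. It follows that $D$ dominates the stratum, that $T$ is curvilinear, and that $\Pi$ is the tangent space to the stratum. At each point of $T$, choose coordinates $a,b$ and a frame of $V$ with
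$$s=(b,a^k,0,\ldots,0)\,.$$
The local summand of $\Pi$ is $\cO_T\oplus\mathbb C\,a^{k-1}\oplus0\oplus\cdots\oplus0$. Let $\xi$ be general in \eqref{inN}.

If $r\geq3$, the third component of $\xi$ is a general functional on $\cO_T$, which forces $Z=T$. Then $J=0$ and $\xi^\sharp=0$, so $2d=\dim\Pi=d+\ell$. Thus $T$ consists of $n$ reduced points. By \eqref{critical}, $\dim N\leq(r-2)n$, and \eqref{codim} gives $D=D_n$.

If $r=2$, then $\xi=(0,\xi_2)$ with $\xi_2$ a general functional on $\mathbb C[a]/a^{k-1}$. Hence $I_Z=(b,a^j)$ with $j\geq k-1$. Condition \eqref{critical} says that $\xi_2$ kills the ideal $(a^{k-j})$, which contains $(a)$. Therefore $k=2$. So $T$ consists of $c=\ell$ double points, each of which meets $Z$, and $c\leq n$. Applying \eqref{critical} to derivations shows that $N$ is spanned by the evaluations of the second component at these $c$ points. Thus $N\subset\Sigma_c$, and \eqref{codim} gives $D=D_c$. \qed

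\vspace{10pt}
\noindent{\bf Adding a point.} We turn to Theorem \ref{closed}. For a power series $g$ and a class $\alpha$ on $S$, write $g[\alpha]=\sum_jg^{(j)}(0)\ch_j(\alpha^{[n]})$. By \cite[Theorems 4.1 and 4.2]{EGL}, the logarithm of
\begin{equation}\label{weight}
\sum_nq^n\int_{S^{[n]}}c(TS^{[n]})\,\Phi(V^{[n]})\,\exp\Big(\sum_ig_i[\alpha_i]\Big)
\end{equation}
is a linear form in the Chern numbers of $S$, $V$ and the $\alpha_i$. Its coefficients depend only on the ranks and on the series $\Phi,g_i$.\footnote{Theorem 4.2 of \cite{EGL} is stated for one class. Its deduction from Theorem 4.1 is the same for several.} This gives a factorization \eqref{product}, and we must identify the factors. We may assume $H^1(S,\mathbb Q)=0$. The $\alpha_i$ will always have rank $0$. We write $\langle X\rangle$ for the series \eqref{weight} with a class $X$ inserted, divided by \eqref{weight}.

Resolve the universal ideal on $S^{[n]}\times S$ by bundles $0\to E_1\to E_0\to\mathcal I\to0$, with Chern roots $e_{1i}$ and $e_{0i}$. Put
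$$Y(z)=\frac{\prod(z-e_{0i})}{\prod(z-e_{1i})}\,,\qquad\lambda(z)=\log\frac{Y(z)}z=\sum_{j\geq2}(j-1)!\,\ch_j(\cO/\mathcal I)\,z^{-j}\,.$$
Fix a point $o\in S$. For $\alpha$ of rank $0$, Riemann--Roch gives
\begin{equation}\label{grr}
g[\alpha]=\Res\Big(g\int_Sc_1(\alpha)\,\lambda+\chi(\alpha)\,g'\,\lambda|_o\Big)dz\,.
\end{equation}
Residues are taken at $z=0$, order by order in $q$. A series is {\it regular} if it has no pole at $z=0$ in any order. We write $g^\pm(z)=g(z\pm1)$.

Inside brackets, the classes $X=g[\cO_o]$ behave like scalars. To see this, let $X'=\tilde g[\alpha]$ with $\alpha$ of rank $0$. The only Chern number to which $k\,\cO_o$ contributes is its own $c_2=-k$. The coefficient of this number is universal, and so can be computed with $\alpha=0$. Hence
$$\log\langle e^{kX+X'}\rangle=k\langle X\rangle+\log\langle e^{X'}\rangle\,.$$
By polarization, $\lambda|_o$ may be replaced by $\langle\lambda|_o\rangle$ in all brackets below. Define $y$ and $\eta$ by
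$$\langle\lambda\rangle=\log(y/z)+\eta\mod H^4(S)\,,$$
where $y=z+O(z^{-1})$ is a scalar series and $\eta=O(z^{-2})$ has coefficients in $H^2(S)$. Modulo $H^4(S)$, we find
$$\langle Y^+/Y\rangle=W\cdot(1+\psi)\,,\qquad W=y^+/y\,,\qquad\psi=\eta^+-\eta\,.$$

Let $\mathcal L=I_Z/I_{Z'}$ be the tautological line bundle on the smooth nested Hilbert scheme $S^{[n,n+1]}$. This scheme has two standard descriptions as the zero locus of a regular section; see \cite[Section 2]{N}. Over $S^{[n]}\times S$, it is the locus of rank one quotients $E_0\to\mathcal L$ killing $E_1$. Over $S^{[n+1]}\times S$, it is the locus of lines $\mathcal L\otimes K\subset E_1$ mapping to zero in $E_0$. By the projective bundle formula, the two pushforwards of $g(c_1(\mathcal L))\,c(TS^{[n,n+1]})/c(TS)$ are
$$c(TS^{[n]})\Res g(z)\frac{Y(z+1)}{Y(z)}\,dz\,,\qquad-c(TS^{[n+1]})\Res g(z)\frac{Y(z+K)}{Y(z+K-1)}\,dz\,.$$
Moreover, $\alpha^{[n+1]}=\alpha^{[n]}+\mathcal L\otimes\alpha$ on $S^{[n,n+1]}$. Multiply by the remaining factors of the integrand of \eqref{weight}, and push forward to $S$ in both ways. As $g$ is arbitrary, the component in $H^0(S)$ says that
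\begin{equation}\label{loop}
q\,\Phi^r\,W+W^-\quad\text{is regular}\,.
\end{equation}
When $V=0$ and the exponential in \eqref{weight} is $\exp g[\alpha]$, the component in $H^2(S)$ says that
\begin{equation}\label{loop2}
qW\cdot\big(c_1(\alpha)\,g'+\psi\big)+W^-\psi^-+K\,(W^-)'\quad\text{is regular}\,.
\end{equation}

To solve these equations, substitute
$$z=a+\zeta(u)\,,\qquad a=r\,Q\,\partial_Q\log\theta(p)\,.$$
Since $\zeta(1/u)=-1-\zeta(u)$, the change of variables \eqref{change} gives
$$1+\omega+z=\zeta(u)-\zeta(1/p)\,.$$
We have $z\equiv u/(1-u)$ modulo $Q$. So the regular series are the elements of $R_0$, and
$$\kk[u^{\pm1}][[Q]]=\kk[z^{-1},(z+1)^{-1}][[Q]]\,.$$
Call this ring $\mathcal A$. The point $u=1$ corresponds to $z=\infty$.

Let $g\mapsto\bar g$ be the conjugation of $R$ over $R_0$. It fixes $uv$, and to first order it exchanges $u$ and $-v$. Hence $\bar v/u$ is a unit of $R_0$. We record two facts.
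\begin{itemize}
\item[(i)] We have $(1/u)^-=\bar v$. Indeed, both sides are the unique solution $w$ of $\zeta(w)=-\zeta(u)$ whose reduction modulo $Q$ vanishes at $z=0$. Consequently, if $g\in\mathcal A$ and $Q^{|j|}$ divides $g_j$ for all $j$, then $g^-=\overline{g(u/Q)}$.
\item[(ii)] If $g\in\mathcal A$ vanishes at $z=\infty$ and $g+g^-$ is regular, then $g=G^+-G$ for some $G\in z^{-1}\kk[z^{-1}][[Q]]$. This follows by partial fractions.
\end{itemize}

\begin{lemma}\label{solution}
For all $r\geq0$, we have $W=\Gamma^r/u$.
\end{lemma}

\begin{proof}
Multiplied by the regular unit $y^-$, equation \eqref{loop} says that $y+q\Phi^ry^+y^-/y$ is regular. This determines $y=z+O(z^{-1})$ recursively. It is therefore enough to check that $W=\Gamma^r/u$ satisfies \eqref{loop} and has the form $y^+/y$ for such a $y$.

After cancelling the factors $1-u$ and $1-pu$, the series $\Gamma$ is a power series in $Q$, $Qu$ and $Q/u$. It equals $1$ at $Q=0$ and at $u=1$. From $\theta(u/Q)=-(u/Q)\,\theta(u)$, we get
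\begin{equation}\label{period}
\Gamma(u/Q)=\Gamma(u)\,\Phi(z)/p\,.
\end{equation}
By (i), $W^-$ is the conjugate of $v\,(\Gamma\Phi/p)^r=q\Phi^rW$. This proves \eqref{loop}.

Also, $WW^-=(\bar v/u)(\Gamma\bar\Gamma\Phi/p)^r$ is a regular unit. By (ii),
$$\log\frac{zW}{z+1}=G^+-G\,,$$
so $W=y^+/y$ with $y=ze^G$. It remains to show that $G=O(z^{-2})$, that is, that the left side is $O(z^{-3})$.

Put $u=e^t$. The function $\vartheta(t)=e^{-t/2}\theta(e^t)=-t-ct^3+\cdots$ is odd, and $\zeta+\frac12=-\vartheta'/\vartheta$. Expanding at $t=0$ gives
$$-t=\log\frac{z+1}z+\frac a{z^2}+O(z^{-3})\,,\qquad\log\Gamma=\Big(3c-\frac{\vartheta''}{2\vartheta}(\log p)\Big)t^2+O(t^3)\,.$$
By the heat equation, the coefficient of $t^2$ equals $-Q\,\partial_Q\log\theta(p)$. The terms in $z^{-2}$ thus cancel, by the choice of $a$.
\end{proof}

\vspace{4pt}
\noindent{\bf Blowups.} Let $\pi:\widehat S\to S$ be the blowup at $o$, with exceptional curve $E$. Fix $n$, let $k$ be large, and put $\nu=n+\binom k2$. By \cite[Theorem 4.1]{NY}, see also \cite[Section 3]{LLS}, the rule
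$$Z\mapsto\big(\pi_*I_Z((1-k)E)\supset\pi_*I_Z(-kE)\big)$$
identifies $\widehat S^{[n]}$ with the Grassmannian of rank $k$ quotients $\mathcal G$ of $\mathcal I|_o$ over $S^{[\nu]}$. This is a zero locus of the expected dimension in the Grassmann bundle of $E_0|_o$. For $\nu<\binom k2$, the Grassmannian is empty. Set
$$\widehat V=\pi^*V((1-k)E)\,,\qquad\alpha=\cO_E(k-1)\,.$$
The higher direct images vanish for large $k$, so in $K$-theory
$$V^{[\nu]}=\widehat V^{[n]}+r\tbinom k2\,\cO\,,\qquad\mathcal G=k\,\cO-\alpha^{[n]}\,.$$

The relative tangent class is $\Hom(E_0-E_1-\mathcal G,\mathcal G)$. Hence $c(T\widehat S^{[n]})$ pushes forward to $c(TS^{[\nu]})\,J_k(Y^+/Y)|_o$, where
$$J_k(w)=\frac1{k!}\Res\prod_{i\neq j}\frac{z_i-z_j}{1+z_i-z_j}\,\prod_{i=1}^kw(z_i)\,dz_i\,.$$
Inserting a multiplicative class of $\mathcal G$ multiplies $w$ by the corresponding series. Note that $J_k(w)$ is unchanged when we add a regular series to $w$ or translate $z$ by $a$.

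Write $\doteq$ for a congruence which holds modulo any given power of $Q$ once $k$ is large. We have shown that
\begin{equation}\label{blow1}
\frac{\sZ(\widehat S,\widehat V)}{\sZ(S,V)}\doteq(qx^r)^{-\binom k2}J_k(W)=(qx^r)^{-\binom k2}J_k(e^f/u)\,,
\end{equation}
where the equality follows from Lemma \ref{solution} and \eqref{fbeta}.

\begin{lemma}\label{gauss}
We have $\displaystyle Q^{-\binom k2}J_k(e^f/u)\doteq\exp\Big(kf_0+Q\beta_1+\frac B2\Big)\prod_{j\geq1}(1-Q^j)^{-1}$.
\end{lemma}

\begin{proof}
After translation, we may take $z=\zeta(u)$ and view $f$ as a series in $z$. By Lemma \ref{solution}, $1/u$ is then the series $W$ for $V=0$ and $q=Q$. Apply the pushforward formula in this setting, inserting the multiplicative class $e^f$ of $\mathcal G$. G\"ottsche's formula $\sum e(S^{[n]})Q^n=\prod(1-Q^j)^{-e(S)}$ gives
\begin{equation}\label{blow2}
Q^{-\binom k2}J_k(e^f/u)\doteq e^{kf(0)}\,\big\langle e^{-f[\alpha]}\big\rangle_{\widehat S}\ \prod_{j\geq1}(1-Q^j)^{-1}\,,
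\end{equation}
where the bracket is formed with the integrand $c(T\widehat S^{[n]})$.

Now use the integrand $c(T\widehat S^{[n]})\,e^{-\varepsilon f[\alpha]}$. Equation \eqref{loop2} says that
\begin{equation}\label{linear}
v\,(\psi-\varepsilon Ef')+\bar v\,\psi^-+K_{\widehat S}\,\bar v'\quad\text{is regular}\,.
\end{equation}
Write $\Psi=\gamma+\beta v$ with $\gamma\in R_0$. Since $\Psi(u/Q)=\Psi+f-f_0$, fact (i) yields
$$\beta v=\Psi-\gamma\,,\qquad\beta\bar v=\Psi^--f+f_0-\gamma\,.$$
Multiply \eqref{linear} by $\beta\,dz$ and take the residue. The terms $\Psi\psi+\Psi^-\psi^-$ contribute the sum of the residues of $\Psi\psi\,dz$ at $0$ and $-1$. This sum vanishes, since $\Psi\psi\in\mathcal A$ is $O(z^{-3})$ at infinity. The series $\psi+\psi^-$, $\psi^--\eta$ and $v+\bar v$ are regular, and $\Res\eta\,dz=0$. We are left with
$$\Res f\eta\,dz=-\varepsilon E\,\Res\Psi\,df-K_{\widehat S}\,\Res\beta\,dv=\varepsilon B\,E+Q\beta_1\,K_{\widehat S}\,.$$
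Integration by parts gives
$$\Res f'\log(y/z)\,dz=f(0)+\Res f\,d\log W=f(0)-f_0\,.$$
Since $E^2=E\cdot K_{\widehat S}=-1$ and $\chi(\alpha)=k$, formula \eqref{grr} now shows that
$$\frac d{d\varepsilon}\log\big\langle e^{-\varepsilon f[\alpha]}\big\rangle_{\widehat S}=\varepsilon B+Q\beta_1+k\,(f_0-f(0))\,.$$
Integrate from $0$ to $1$ and substitute in \eqref{blow2}.
\end{proof}

By \eqref{product}, the left side of \eqref{blow1} equals
$$A_0^{-r\binom k2}\,A_3^{r(k-1)}\,A_4^{-1}\,.$$
We compare this with Lemma \ref{gauss}, using $Q/(qx^r)=(p/x)^r$. The logarithms of both sides are quadratic polynomials in $k$. Their coefficients give the asserted values of $A_0$, $A_3$ and $A_4$.

To find $A_1$, replace $V$ by $V+\cO_o$. This raises $\chi(V)$ by $1$ and lowers $\vd(V)$ by $2r$. With $\varphi=\log(\Phi/x)$, formula \eqref{grr} and Lemma \ref{solution} give
$$\log A_0-r\log A_1=\langle\varphi[\cO_o]\rangle=\Res\varphi\,d\log W=-\varphi_0+r\Res\varphi\,d\log\Gamma\,.$$
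From \eqref{period} we obtain $\varphi_0=\log(p/x)$. By \eqref{period}, (i) and (ii), we may also write $\log\Gamma=G^+-G$. The residue theorem yields
$$\Res\varphi\,d\log\Gamma=\Res G\,\varphi'\,dz=G(-1-\omega)-G(-\omega)=-\log\Gamma(1/p)\,.$$
Therefore $A_1=\Gamma(1/p)=\theta(p)^2\,\zeta'(p)$.

\vspace{10pt}
\noindent{\bf K3 surfaces.} Only $A_2$ remains. Write $\widetilde A_2$ for its asserted value. With $\kappa=p-2+p^{-1}$ and $\dot\kappa=p-p^{-1}$, the coefficients of $Q$ in $A_0$, $A_1$ and $\widetilde A_2$ are
$$\kappa\dot\kappa+r\kappa^2\,,\qquad\kappa^2\,,\qquad24-2r\kappa\dot\kappa-(r^2+1)\kappa^2\,.$$
On a $K3$ surface,
$$A_0^{2r}A_1^{1-r^2}A_2=\sZ(S,\cO^{\oplus r})=1+24Q+\cdots\,,$$
so $A_2\equiv\widetilde A_2$ modulo $q^2$. Expanded in powers of $qx^r$ over $\mathbb Q(x)$, the series $\sZ(S,\cO^{\oplus r})$, $A_0$, $A_1$ and $\widetilde A_2$ all have coefficients polynomial in $r$. We may therefore assume $r\geq4$.

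Fix an integer $h>r$, and take a $K3$ surface with $\operatorname{Pic}S=\mathbb ZL$ and $L^2=2r(h-r)-2$. Measure degrees in multiples of $L$, and define $e_j$ by $\sum e_jQ^j=\prod(1-Q^j)^{-24}$. We need two results on slope stability.
\begin{itemize}
\item[(a)] If a Mukai vector $w$ has positive rank prime to its degree, the moduli space $M(w)$ of stable sheaves has Euler number $e_{w^2/2+1}$. It is empty exactly when $w^2<-2$ \cite[Theorem 8.1]{Y2}.
\item[(b)] Let $U$ be a stable bundle and $G$ a stable sheaf with $\rk U\deg G-\rk G\deg U=1$. Then every nonsplit extension of $G$ by $U$ is stable. If $\rk G>\rk U$, every nonzero map $U\to G$ is injective with stable cokernel \cite[Lemma 2.1]{Y1}.
\end{itemize}

Let $V$ be the rigid stable bundle with Mukai vector $(r,L,h-r)$, so that $\vd(V)=0$. By (a) and (b), $V$ has no nonsplit extension by $\cO_S$. Hence $H^1(V)=0$ and $h^0(V)=h$.

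Put $U=V^\vee$ and $i=h-rn$. Let $w_b$ be the Mukai vector of $I_Z\oplus U^{\oplus b}$, for $Z\in S^{[n]}$. Let $X_b$ be the space of pairs consisting of $G\in M(w_b)$ and a line in $\Hom(U,G)$. By (b), taking cokernels maps $X_{b+1}$ to $M(w_b)$ with fibers $\mathbb P\Ext^1(G,U)$. Since $\Ext^2(U,G)=0$ and $\chi(U,G)=i+2b$, we obtain
$$e(X_b)-e(X_{b+1})=(i+2b)\,e_{n-b(i+b)}\,.$$
Sum over $b\geq0$. The terms with $b\leq-i$ cancel under $b\mapsto-i-b$. Setting $c=i+b$, we find that $e(X_0)$ is the coefficient of $p^iQ^n=p^hq^n$ in
\begin{equation}\label{ky}
\sum_je_jQ^j\sum_{b\geq0,\,c>0}(b+c)\,p^{c-b}Q^{bc}=\frac p{\theta(p)^2}\sum_je_jQ^j=\widetilde A_2\,\sD\omega\,.
\end{equation}
The first equality is obtained by applying $u\,\partial_u$ at $u=1/p$ to Kronecker's identity \cite{Za}
$$\frac{\theta(pu)}{\theta(p)\theta(u)}=\frac{1-pu}{(1-p)(1-u)}+\sum_{b,c\geq1}(p^cu^b-p^{-c}u^{-b})\,Q^{bc}\,.$$

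On the other hand, $X_0\subset S^{[n]}\times\mathbb P^{h-1}$ is the zero locus of a section of $V^{[n]}\boxtimes\cO(1)$. We check that this section is transverse at each $s:U\to I_Z$. By Serre duality, this amounts to the injectivity of
$$s_*:\Ext^1(I_Z,U)\to\Ext^1(I_Z,I_Z)\,.$$
Form the universal extension $0\to U^{\oplus l}\to G\to I_Z\to0$. Then $\Ext^1(G,U)=0$, and $G$ is stable by repeated use of (b). An element of $\ker s_*$ is a map $g:U^{\oplus l}\to U$ such that $s\circ g$ extends to a map $G\to I_Z$. The extension lifts to an endomorphism of $G$, which is a scalar. So $s\circ g=0$, and $g=0$.

We may thus compute $e(X_0)$ by Gauss--Bonnet, with $\omega$ as the hyperplane class:
$$\sum_ne(X_0)\,q^n=\Res_{\omega=0}\,x^{-h}\,\sZ(S,V)\,d\omega=\Res_{p=0}\,p^{-h}A_2\,\sD\omega\,\frac{dp}p\,.$$
Here $q$ is fixed. The substitution is legitimate because $\omega/p$ is a unit of $\mathbb Q[[p,qp^{r-2}]]$. By \eqref{ky}, the series $(A_2-\widetilde A_2)\,\sD\omega$ has no terms $p^hq^n$ with $h>r$. It has none with $n\leq1$ either. By \eqref{shape} and the explicit formulas, it lies in $p\,\mathbb Q[[p,qp^{r-2}]]$. Any term with $n\geq2$ would therefore have $h\geq2r-3>r$. We conclude that $A_2=\widetilde A_2$, which completes the proof of Theorem \ref{closed}. \qed

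\vspace{10pt}
\noindent{\bf The Segre limit.} To extract the leading terms in \eqref{shape}, replace $(u,v,Q)$ by $(u/p,v/p,\tau/p^2)$ and let $p\to\infty$. Then $p\,\zeta\to u-v$ and $\Gamma\to1+v$. The series $\sZ$ becomes the Segre series in the variable
$$z=\lim qx^{r+2}=\frac{\tau}{(1-(r+1)\tau)^{r+2}}\,,$$
and
$$A_0\to\frac1{1-(r+1)\tau}\,,\qquad A_1\to1+\tau\,,\qquad A_2\to\frac1{1+(r+1)^2\tau}\,.$$

For $r=1$, put $c=\frac12(1+\sqrt{1+4\tau})$. In the limit,
$$e^f=1-u+v=c\,(1-u/c)(1+v/c)\,,\qquad\Psi=-\log(1+v/c)\,,$$
and both $Q\beta_1$ and $B/2$ become $-\frac12\log(1+\tau/c^2)$. For a line bundle $L$, Theorem \ref{closed} therefore specializes to
$$\sum_{n\geq0}z^n\int_{S^{[n]}}s_{2n}(L^{[n]})=\frac{c^{\,L\cdot K-2K^2}\,(1+4\tau)^{(K^2-\chi(\cO_S))/2}}{(1-2\tau)^{\chi(L)}}\,.$$
With $\tau=t/(2+2t)$, so that $z=\frac12t(1+t)^2$, this is Lehn's formula as written in \cite{MOP2}.

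\end{document}
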